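\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\mathsf M}
\newcommand{\FIsoc}{F\textsf{-}\mathsf{Isoc}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\title{De Rham--Witt connections by way of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Muñoz-{}-Bertrand's theorem that convergent and
overconvergent $F$-isocrystals on a smooth scheme over a perfect field of
positive characteristic are equivalent to locally finite projective, integrable
de Rham--Witt connections with a Frobenius structure. We push the problem
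forward to affine space and solve it there with one fixed point equation.
Neither the fine structure theory of the overconvergent complex nor Kedlaya's
full faithfulness theorem is needed.
\end{abstract}

\maketitle

\section*{Introduction}

The de Rham--Witt complex \cite{Ill} computes crystalline cohomology in the
Zariski topology. Etesse attached a de Rham--Witt connection to a crystal
\cite{EtW}, and Bloch showed that this identifies locally free crystals with
quasi-nilpotent integrable connections \cite{Blo}. Bloch's method is to remove
the fractional part of a connection matrix by successive changes of basis.

Davis, Langer and Zink later found a subcomplex which computes rigid cohomology
\cite{DLZ}, and Ertl proposed that connections for this subcomplex should
describe overconvergent $F$-isocrystals \cite{Ert}. This was proved by
Muñoz-{}-Bertrand \cite{MB}: convergent, respectively overconvergent,
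$F$-isocrystals are equivalent to Frobenius structures on locally finite
projective integrable connections for the rational de Rham--Witt complex,
respectively its overconvergent subcomplex.

His proof, the only one we know of, carries out Bloch's induction on a finite
étale cover of affine space. To keep the limit overconvergent, it draws on two
preparatory articles. The first constructs pseudovaluations on the whole complex
\cite{MBp}, and the second proves a structure theorem with estimates on such a
cover \cite{MBs}. The local equivalences are then glued with Kedlaya's full
faithfulness theorem \cite{KeF}.

In this article we prove the same theorem without using any result of
\cite{MB,MBp,MBs,KeF}. A connection on a finite étale cover is a module over an
algebra in the category of connections on the base. After an elementary base
change property, it is therefore enough to treat affine space itself. There,
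every object is stably free, and the fractional part of the complex has an
explicit contracting homotopy $h$. We ask for a basis whose connection matrix is
killed by $h$. This is a fixed point problem which involves only degrees $0$ and
$1$, so that a single inequality, \eqref{radius} below, controls overconvergence.
Integrability then forces the fractional part of the matrix to vanish. The
glueing comes directly from the Taylor isomorphism.

Several ideas are borrowed. The plan of descending a connection matrix, after
shrinking it by Frobenius, is that of \cite{Blo,MB}. The condition imposed with
$h$ is Kuranishi's gauge from deformation theory; see \cite{GM}. Correcting the
Gauss norm by a multiple of the denominator exponent of the weight is an idea of
\cite{MBp}. Pushing isocrystals forward to affine space is a method of Kedlaya
\cite{KeE,KeF}.

\section{Connections}

We fix a perfect field $k$ of characteristic $p>0$. The convergent and
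overconvergent cases are treated together: $W^\star$ stands for $W$ in the first
and for $W^\dagger$ in the second.

\begin{definition}
Let $\mathcal F$ be a strictly commutative dga with an endomorphism $\phi$. We
write $\M(\mathcal F)$ for the category of finite projective
$\mathcal F^0[1/p]$-modules $M$ with an integrable connection
$M\to M\otimes_{\mathcal F^0}\mathcal F^1$ and a horizontal isomorphism
$\Phi\colon\phi^*M\to M$. For a sheaf of dgas the definition is the same, $M$
being locally a direct summand of a finite free module.
\end{definition}

This is the category $\phi^*\textsf{-}\mathcal F[1/p]\textsf{-}\mathsf{LocFProjMIC}$
of \cite{MB}. It has tensor products, a unit $\mathbf 1$, and images of
projectors. A morphism $t$ of dgas commuting with $\phi$ induces a tensor functor
$t^*$.

If $M$ has a basis $e$, its connection matrix $\omega$ is defined by
$\nabla e=e\omega$, and integrability reads $d\omega=-\omega^2$. The matrix in
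the basis $eg$ is:
\[
\omega^g\coloneqq g^{-1}\omega g+g^{-1}dg.
\]
A matrix $G$ defines a horizontal map from $\omega$ to $\omega'$ exactly when
$dG=G\omega-\omega'G$.

\begin{lemma}\label{small}
Suppose that $\mathcal F$ has no $p$-torsion and that
$\phi(\mathcal F^1)\subset p\mathcal F^1$. Then every free object of
$\M(\mathcal F)$ has a basis whose connection matrix has entries in
$p\mathcal F^1$.
\end{lemma}

\begin{proof}
The matrix in the basis $\Phi(\phi^*e)$ is $\phi(\omega)$. Iterate.
\end{proof}

Let $R$ be a smooth $k$-algebra. Our first example of a dga is $W^\star\Omega_R$,
with $\phi=p^qF$ in degree $q$. For $X$ smooth over $k$, these are the sections
on affine opens of a sheaf $W^\star\Omega_X$ \cite[\S1]{DLZ}. If $X=\Spec R$,
then $\M(W^\star\Omega_R)$ is the full subcategory of $\M(W^\star\Omega_X)$ of
objects whose module is globally a summand of a finite free one. Indeed, such a
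module is generated by its global sections, and tensoring with it commutes with
taking global sections.

By a \emph{lift} of $R$ we mean the $p$-adic completion, respectively the weak
completion, $A$ of a smooth $W(k)$-algebra lifting $R$. Lifts exist, are unique
up to isomorphism, and admit Frobenius lifts $\phi$ \cite[theorem 2.4.4]{vdP}.
They are noetherian \cite{Ful} and henselian along $p$, and a finite étale
algebra over a lift is a lift of its reduction \cite{EtR}. Our second example is
the $p$-adically separated de Rham complex $\Omega_A$ of $A$ over $W(k)$.

The two are related by Lazard's morphism \cite[0.1.3]{Ill},
\cite[proposition 3.2]{DLZ}:
\[
t\colon\Omega_A\to W^\star\Omega_R.
\]
It lifts $A\to R$, commutes with $\phi$, and is functorial in $(A,\phi)$.

\section{The de Rham--Witt complex of affine space}

From now on $R_0=k[x_1,\dots,x_n]$ and $B_0=W^\star(R_0)$. We let $A_0$ be the
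lift obtained from $W(k)[x_1,\dots,x_n]$, with $\phi(x_i)=x_i^p$. We begin by
recalling Deligne's description of $W\Omega_{R_0}$; see \cite[I.2]{Ill} and
\cite[theorem 2.8]{LZ}.

A \emph{weight} is an element $a\in\mathbb N[1/p]^n$. Put $|a|=\sum a_i$, and let
$u(a)$ be the least $u\in\mathbb N$ such that $p^ua$ is integral. A form of
weight $a$ is a $W(k)[1/p]$-linear combination $\omega$ of the symbols
$x^a\dlog x_{i_1}\cdots\dlog x_{i_q}$, where $i_1<\dots<i_q$ lie in the support
of $a$. Its differential is $(\sum a_i\dlog x_i)\,\omega$. Let $v(\omega)$ be the
least $p$-adic valuation of its coefficients, so that:
\begin{equation}\label{vd}
v(d\omega)\geqslant v(\omega)-u(a).
\end{equation}
Let $\Lambda_a$ be the lattice defined by $v(\omega)\geqslant0$ and
$v(d\omega)\geqslant0$. For $\omega\in\Lambda_a$, put
$\ell(\omega)=u(a)+\sup\{j\mid\omega\in p^j\Lambda_a\}$. By \eqref{vd}:
\begin{equation}\label{level}
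\max(u(a),v(\omega))\leqslant\ell(\omega)\leqslant u(a)+v(\omega).
\end{equation}
In degree $0$ we have $\Lambda_a^0=p^{u(a)}W(k)x^a$ and $\ell=v$.

The dga $W\Omega_{R_0}$ consists of the series $\omega=\sum_a\omega_a$ with
$\omega_a\in\Lambda_a$ and $\ell(\omega_a)\to\infty$. Its canonical filtration
$\Fil^m=V^mW\Omega_{R_0}+dV^mW\Omega_{R_0}$ is given by the conditions
$\ell(\omega_a)\geqslant m$. The semilinear operator $F$ sends $x^a$ to $x^{pa}$
and fixes $\dlog x_i$, and $V=pF^{-1}$. In particular $W\Omega_{R_0}$ is
$p$-torsion free, and $p$-adically separated and complete.

In \cite{DLZ}, a form is called overconvergent when
$\ell(\omega_a)-\varepsilon|a|$ is bounded below for some $\varepsilon>0$. As
$\ell\geqslant0$, this means that for some $C>0$:
\begin{equation}\label{oc}
\forall a,\quad |a|\leqslant C(\ell(\omega_a)+1).
\end{equation}
This condition is unaffected by multiplication or division by $p$. For a general
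$R$, the complex $W^\dagger\Omega_R$ is the image of $W^\dagger\Omega_S$, where
$S$ is any polynomial algebra surjecting onto $R$.

The map $t$ identifies $\Omega_{A_0}$ with the sub-dga of $W^\star\Omega_{R_0}$
supported on integral weights. Let $\pi$ be the projection onto these weights.
For each non-integral $a$, choose $i$ such that $a_i$ has valuation $-u(a)$, and
let $h$ act in weight $a$ as $a_i^{-1}$ times the contraction with
$x_i\partial/\partial x_i$. On integral weights put $h=0$. Then:
\begin{equation}\label{homotopy}
dh+hd=1-\pi,\qquad h\pi=\pi h=0,\qquad v(h\omega_a)\geqslant v(\omega_a)+u(a).
\end{equation}
By \eqref{vd}, the linear map $h$ preserves each $\Lambda_a$. It therefore does
not decrease $\ell$, and acts on $W^\star\Omega_{R_0}$.

All the estimates needed for connections are in the next lemma. For
$\varepsilon>0$ and $q\in\{0,1\}$, let $\mathcal B^q_\varepsilon$ be the
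$p$-adically closed subgroup of those $\omega\in W\Omega^q_{R_0}$ such that:
\begin{equation}\label{radius}
\forall a,\quad 2v(\omega_a)+(2q-1)u(a)\geqslant\varepsilon|a|.
\end{equation}

\begin{lemma}\label{estimates}
The group $\mathcal B^0_\varepsilon$ is a ring, $\mathcal B^1_\varepsilon$ is a
module over it, and:
\[
d\mathcal B^0_\varepsilon\subset\mathcal B^1_\varepsilon,\qquad
h\mathcal B^1_\varepsilon\subset\mathcal B^0_\varepsilon,\qquad
pW^\dagger\Omega^q_{R_0}\subset\bigcup_{\varepsilon>0}\mathcal B^q_\varepsilon
\subset W^\dagger\Omega^q_{R_0}.
\]
\end{lemma}

\begin{proof}
The claims on products follow from $u(a+b)\leqslant u(a)+u(b)$ and
$u(a+b)\geqslant u(b)-u(a)$ respectively. The claims on $d$ and $h$ follow from
\eqref{vd} and \eqref{homotopy}. By \eqref{level}, and since $\ell=v$ in degree
$0$, the left side of \eqref{radius} lies between $\ell(\omega_a)$ and
$3\ell(\omega_a)$. As $\ell(p\omega_a)=\ell(\omega_a)+1$, the last two inclusions
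follow from \eqref{oc}.
\end{proof}

In particular, a power series with integer coefficients can be evaluated at any
$Z\in p\Mat_r(B_0)$, with value in $\Mat_r(B_0)$: in the overconvergent case, $Z$
lies in one of the closed subrings $\Mat_r(\mathcal B^0_\varepsilon)$. If $Z$ has
entries in $A_0$, so does the value. Thus $1+p\Mat_r(B_0)$ and $1+p\Mat_r(A_0)$
are groups.

\section{Finite étale covers}\label{covers}

In this section, $R$ is a finite étale $R_0$-algebra. As $A_0$ is henselian
along $p$, the algebra $R$ lifts to a finite étale $A_0$-algebra $A$, and its
relative Frobenius lifts to an isomorphism $\phi^*A\to A$. This defines a
Frobenius lift on $A$ extending that of $A_0$.

For monogenic algebras, the following base change property is essentially
\cite[proposition 1.9]{DLZ}. We prove it in general by counting degrees.

\begin{proposition}\label{basechange}
The map $A\otimes_{A_0}W^\star\Omega_{R_0}\to W^\star\Omega_R$ induced by $t$ is
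bijective.
\end{proposition}

\begin{proof}
By \cite[0.1.5.8 and I.1.14]{Ill}, $W_m(R)$ is the étale $W_m(R_0)$-algebra
lifting $R$, and $W_m\Omega_R=W_m(R)\otimes_{W_m(R_0)}W_m\Omega_{R_0}$. The first
fact gives $W_m(R)=A\otimes_{A_0}W_m(R_0)$. Since $A$ is finite projective over
$A_0$, passing to the limit proves the convergent case, and also injectivity in
the overconvergent case. It remains to prove surjectivity in that case.

Let $b_1,\dots,b_r$ generate the $R_0$-module $R$. By étaleness, so do the
$b_j^p$. Express $1$ and the $b_ib_j$ in terms of the first family, and the $b_j$
in terms of the second, with coefficients of degree at most some
$\delta\geqslant1$. Let $S=R_0[y_1,\dots,y_r]$, graded by $\deg x_i=1$ and
$\deg y_j=\delta$, and let $I$ be the kernel of the map $S\to R$ sending $y_j$ to
$b_j$. The image of $f\in S$ is a combination of the $b_j$ with coefficients of
degree at most $\deg f+\delta$. Passing from the $b_j^{p^s}$ to the
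$b_j^{p^{s+1}}$ adds at most $\delta p^s$. So for every $m\geqslant0$:
\begin{equation}\label{rewrite}
f\equiv\sum_jf_jy_j^{p^{m+1}}\pmod I,\qquad f_j\in R_0,\quad
\deg f_j\leqslant\deg f+\delta p^{m+1}.
\end{equation}

Let $D_S(m,\lambda)$ be the group of forms in $\Fil^mW\Omega_S$ supported on
weights of degree at most $\lambda$. Let $D(m,\lambda)$ be its image in
$W\Omega_R$, and define $D_0(m,\lambda)\subset W\Omega_{R_0}$ in the same way as
$D_S(m,\lambda)$. By homogeneity of the Witt polynomials, the Teichmüller lift
$[f]$ lies in $D_S(0,\deg f)$.

As the $dx_i$ span $\Omega^1_R$, we can fix an expression of each $dy_j$ as an
element of $\sum_iS\,dx_i+I\Omega^1_S+dI$. Take a form in $D_S(0,\mu)$ and reduce
it to $\Omega_S=W\Omega_S/\Fil^1$. Substitute these expressions, then apply
\eqref{rewrite} to the coefficients. We get a sum of terms
$y_j^{p^{m+1}}g\,dx_{i_1}\cdots dx_{i_q}$ with $g\in R_0$, and of terms
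$g_0\,dg_1\cdots dg_q$ with some $g_i\in I$. In each term the degrees of the
factors add up to at most $\mu+cp^m$, where $c$ is independent of $m$ and $\mu$.
Now replace every polynomial by its Teichmüller lift. The terms of the second
kind vanish in $W\Omega_R$, whence:
\[
D(0,\mu)\subset\sum_j[b_j]^{p^{m+1}}D_0(0,\mu+cp^m)+D(1,\mu+cp^m).
\]
We have $D(m,\lambda)=V^mD(0,p^m\lambda)+dV^mD(0,p^m\lambda)$, because $V$
divides weights by $p$ and $d$ preserves them. Moreover
$V^m([b_j]^{p^{m+1}}\eta)=[b_j]^pV^m\eta$, while $d([b_j]^p)\in pD(0,p\delta)$
and $p\Fil^m\subset\Fil^{m+1}$. So for every $C\geqslant c+p\delta$:
\begin{equation}\label{step}
D(m,\lambda)\subset\sum_j[b_j]^pD_0(m,\lambda+C)+D(m+1,\lambda+C).
\end{equation}

Let $\omega\in W^\dagger\Omega_R$. Grouping the components of a preimage by their
value of $\ell$, we write $\omega=\sum_m\omega_m$ with $\omega_m\in D(m,C(m+1))$
for some large $C$. Starting from $\rho_0=0$, inclusion \eqref{step} gives
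successively:
\[
\omega_m+\rho_m=\sum_j[b_j]^p\eta_{j,m}+\rho_{m+1},
\]
with $\eta_{j,m}\in D_0(m,C(m+2))$ and $\rho_{m+1}\in D(m+1,C(m+2))$. Hence
$\omega=\sum_j[b_j]^p\eta_j$, where $\eta_j=\sum_m\eta_{j,m}$ is overconvergent
by \eqref{oc}.

It remains to see that the $[b_j]^p$ are in the image. Choose $\beta_j\in A$
lifting $b_j^p$. The overconvergent Witt vector $t(\beta_j)-[b_j]^p$ lies in
$VW(R)$, so for it we may take $\omega_0=0$ and start at $m=1$. Thus
$t(\beta_j)=[b_j]^p+\sum_i[b_i]^pZ_{ij}$, where the matrix $Z$ has entries in
$B_0\cap VW(R_0)$. As $V(f)V(g)=pV(fg)$, the matrix $1-Z^2$ lies in
$1+p\Mat_r(B_0)$. So $1+Z$ is invertible over $B_0$, which concludes the proof.
\end{proof}

\section{Projective modules}

We return to affine space, where adding copies of $\mathbf 1$ will make every
object free. The second half of the proof below is the usual argument that nearby
projectors are conjugate.

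\begin{proposition}\label{stablyfree}
The module underlying an object of $\M(\Omega_{A_0})$ or of
$\M(W^\star\Omega_{R_0})$ is stably free.
\end{proposition}

\begin{proof}
The ring $A_0$ is noetherian, $p$ is a non-zero-divisor in its Jacobson radical,
and $A_0/p=R_0$. So $A_0$ is regular of finite dimension. Its finite projective
modules are stably free, by Hilbert's syzygy theorem over $R_0$ and Nakayama's
lemma. Taking a finite projective resolution of a lattice and inverting $p$, we
see that finite projective $A_0[1/p]$-modules are stably free.

It now suffices to show that the module $M$ underlying an object of
$\M(W^\star\Omega_{R_0})$ is extended from a finite projective
$A_0[1/p]$-module. If $p^ma$ is not integral, then $u(a)=u(p^ma)+m$. The
description of $\Lambda^0_a$ thus gives:
\[
(1-\pi)\phi^m(B_0)\subset p^mB_0.
\]
Write $M\cong\ker(J-1)$, with $J^2=1$ and $J\in p^{-c}\Mat_r(B_0)$ for some
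$c\in\mathbb N$. Since $\phi^*M\cong M$, we may replace $J$ by $\phi^{3c+4}(J)$.
Then $T=\pi(J)$ satisfies $T-J\in p^{3c+4}\Mat_r(B_0)$, so that $Z=(T^2-1)/4$
lies in $p^{2c+2}\Mat_r(A_0)$. The series $(1+4Z)^{-1/2}$ has integer
coefficients. Hence $J'=T(1+4Z)^{-1/2}$ is an involution over $A_0[1/p]$, and
$J'-J\in p^{c+2}\Mat_r(B_0)$. The matrix $g=(1+JJ')/2$ lies in the group
$1+p\Mat_r(B_0)$, and $Jg=gJ'$. So $M$ is extended from $\ker(J'-1)$.
\end{proof}

\section{The two functors}

In this section, $X$ is a smooth $k$-scheme. We use the following foundational
facts on $F$-isocrystals.
\begin{enumerate}
\item[(a)] Objects and morphisms of $\FIsoc^\star$ glue in the Zariski topology
\cite[2.3]{Ber}.
\item[(b)] For a lift $(A,\phi)$ of $R$, the realisation $E\mapsto E_A$ is an
equivalence from $\FIsoc^\star(\Spec R)$ to $\M(\Omega_A)$. The underlying
connection is independent of $\phi$ and compatible with morphisms of lifts. The
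functor $E\mapsto\widehat E$ which forgets overconvergence is extension of
scalars to $\widehat A$. See \cite[2.5.6 and 2.5.8]{Ber} and
\cite[1.1 and 1.2.3]{EtI}.
\item[(c)] If two morphisms of lifts $j_1,j_2\colon A\to A'$ agree modulo $p$,
there is an isomorphism $\tau_{j_1,j_2}\colon j_1^*E_A\to j_2^*E_A$ over
$A'[1/p]$ \cite[2.2.17]{Ber}. In étale coordinates $x$ it is the Taylor series
$e\otimes1\mapsto\sum_\nu\partial^\nu e\otimes(j_1(x)-j_2(x))^\nu/\nu!$.
\item[(d)] A convergent $F$-isocrystal $E$ is the same as a crystal of finite
type $\mathcal E$ up to isogeny, with a Frobenius structure
\cite[2.4.2]{Ber}, \cite[0.7.2]{Ogu}. One has $E_A=L[1/p]$, where $L$ is the
finite $A$-module $\lim_m\mathcal E(A/p^m)$. The transition maps of $\mathcal E$
are given by the same Taylor series.
\end{enumerate}

Evaluating $\mathcal E$ on the divided power thickening $W_m(\mathcal O_X)$ gives
a module $\mathcal E_m$ with an integrable $W_m\Omega_X$-connection \cite{EtW}.
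Etesse's functor is $\acute E(E)=(\lim_m\mathcal E_m)[1/p]$, with the induced
connection and Frobenius structure.

\begin{proposition}\label{local}
If $(A,\phi)$ is a $p$-adically complete lift of an affine open $U$, then
$\acute E(E)|_U\cong t^*E_A$, naturally in $E$ and in $(A,\phi)$. In particular,
$\acute E$ takes values in $\M(W\Omega_X)$.
\end{proposition}

\begin{proof}
The map $t\colon A/p^m\to W_m(\mathcal O_U)$ respects divided powers and
Frobenius. So the crystal property gives
$\mathcal E_m|_U=L\otimes_AW_m(\mathcal O_U)$, compatibly with connections and
Frobenius. As $L[1/p]$ is projective, multiplication by some $p^c$ on $L$ factors
through a finite free module. The kernel and cokernel of
$L\otimes_AW\Omega_U\to\lim_m(L\otimes_AW_m\Omega_U)$ are therefore killed by
$p^c$.
\end{proof}

Now let $E$ be overconvergent, and let $(A,\phi)$ be a weakly complete lift of an
open $U=\Spec R$. Since $E_A$ is projective, proposition \ref{local} embeds the
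object $t^*E_A$ of $\M(W^\dagger\Omega_U)$ in the sheaf
$\acute E(\widehat E)|_U$, compatibly with connections and Frobenius.

\begin{proposition}\label{glue}
This subsheaf does not depend on $(A,\phi)$.
\end{proposition}

\begin{proof}
The construction commutes with passing to a principal open, and any two lifts
are isomorphic. So we may fix $A$, assume that it is the weak completion of an
étale $W(k)[x_1,\dots,x_n]$-algebra, and compare two Frobenius lifts, with Lazard
morphisms $t_1$ and $t_2$. Over $W(R)[1/p]$, the two identifications with
$\acute E(\widehat E)$ differ by the Taylor isomorphism $\tau=\tau_{t_1,t_2}$. We
must show that it comes from an isomorphism over $W^\dagger(R)[1/p]$. We have
$\tau=\Phi_2\circ\phi^*\tau\circ\Phi_1^{-1}$, where the Frobenius structures
$\Phi_i$ are isomorphisms over that ring. It is thus enough to treat
$\phi^*\tau=\tau_{Ft_1,Ft_2}$.

Write $t_1(x_i)-t_2(x_i)=V(w_i)$ with $w_i\in W^\dagger(R)$. Let
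$j_2\colon A\to A'=A[z_1,\dots,z_n]^\dagger$ be the inclusion. As $A'$ is
henselian along $p$, there is a morphism $j_1\equiv j_2\pmod p$ with
$j_1(x_i)=x_i+pz_i$. As $W^\dagger(R)$ is weakly complete
\cite[proposition 2.28]{DLZw}, there is a ring morphism
$s\colon A'\to W^\dagger(R)$ with $sj_2=Ft_2$ and $s(z_i)=w_i$. Because $FV=p$,
the maps $sj_1$ and $Ft_1$ agree modulo $p$ and on $W(k)[x_1,\dots,x_n]$. By
étaleness and $p$-adic separatedness they are equal. So $\phi^*\tau$ comes from
$s^*\tau_{j_1,j_2}$, which is an isomorphism over $W^\dagger(R)[1/p]$ by (c).
\end{proof}

These subsheaves therefore glue to an object $\acute E^\dagger(E)$ of
$\M(W^\dagger\Omega_X)$, functorially in $E$. This is the functor considered in
\cite{MB}: it is locally $t^*$, with the transition maps of $\acute E$.

\section{Fixing the gauge}

In this section, we descend connection matrices, and then horizontal maps, from
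$W^\star\Omega_{R_0}$ to $\Omega_{A_0}$.

\begin{proposition}\label{gauge}
Let $\omega\in p\Mat_r(W^\star\Omega^1_{R_0})$ satisfy $d\omega=-\omega^2$. There
exists $g\in1+p\Mat_r(B_0)$ such that $\omega^g\in p\Mat_r(\Omega^1_{A_0})$.
\end{proposition}

\begin{proof}
Consider the following map from $1+p\Mat_r(W(R_0))$ to itself:
\[
\Theta(g)=1-h(\omega^g-dg)=1-h\bigl(g^{-1}\omega g+(g^{-1}-1)dg\bigr).
\]
The matrices $\omega$, $g^{-1}-1$ and $dg$ are divisible by $p$. So
$g\equiv g'\pmod{p^m}$ implies $\Theta(g)\equiv\Theta(g')\pmod{p^{m+1}}$, and the
sequence $\Theta^m(1)$ converges $p$-adically to a fixed point $g$.

In the overconvergent case, choose $\varepsilon$ such that $\omega$ has entries
in $\mathcal B^1_\varepsilon$. The matrices of $1+p\Mat_r(W(R_0))$ with entries
in $\mathcal B^0_\varepsilon$ form a closed subgroup, inverses being given by the
geometric series. By lemma \ref{estimates} this subgroup is stable under
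$\Theta$. It thus contains $g$, which is therefore overconvergent.

From $g=\Theta(g)$ and \eqref{homotopy} we get $\pi(g)=1$, hence $h(dg)=g-1$. The
fixed point equation now says that $\eta=\omega^g$ satisfies $h(\eta)=0$. Put
$\alpha=\pi(\eta)$ and $\beta=\eta-\alpha$. Since $d\eta=-\eta^2$ and
$h(\alpha^2)=0$, we find:
\[
\beta=h(d\eta)=-h(\eta^2-\alpha^2)=-h(\eta\beta+\beta\alpha).
\]
As $\eta$ and $\alpha$ are divisible by $p$, induction shows that $\beta$ is
divisible by every power of $p$. So $\eta=\alpha$.
\end{proof}

\begin{lemma}\label{maps}
Let $\eta$ and $\eta'$ be square matrices with entries in $p\Omega^1_{A_0}$. Any
matrix $G$ over $B_0[1/p]$ such that $dG=G\eta-\eta'G$ has entries in $A_0[1/p]$.
\end{lemma}

\begin{proof}
We may assume that $G$ has entries in $B_0$. Since $h$ kills $\Omega_{A_0}$, the
matrix $H=G-\pi(G)$ satisfies $H=h(dG)=h(H\eta-\eta'H)$. It is thus divisible by
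every power of $p$, and vanishes.
\end{proof}

\section{The equivalences}

We now treat in turn affine space, its finite étale covers, and arbitrary smooth
schemes.

\begin{proposition}\label{affine}
The functor $t^*\colon\M(\Omega_{A_0})\to\M(W^\star\Omega_{R_0})$ is an
equivalence.
\end{proposition}

\begin{proof}
Lemma \ref{small} applies to both dgas. By proposition \ref{stablyfree}, full
faithfulness can be checked on free objects. For these, lemmas \ref{small} and
\ref{maps} show that $t^*$ is bijective on horizontal maps. Compatibility with
Frobenius is an equality of matrices, which can be tested over $B_0[1/p]$.

Let $M$ be an object of the target, and choose $s$ such that
$M'=M\oplus\mathbf 1^s$ is free. By lemma \ref{small} and proposition
\ref{gauge}, it has a basis whose connection matrix $\eta$ has entries in
$p\Omega^1_{A_0}$. The matrix of $\Phi$ is horizontal from $\phi(\eta)$ to
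$\eta$. By lemma \ref{maps}, both it and its inverse have entries in $A_0[1/p]$.
Hence $M'$ is in the essential image. By full faithfulness the projector onto $M$
descends, and its image is a preimage of $M$.
\end{proof}

\begin{proposition}\label{etale}
For $R$ and $(A,\phi)$ as in section \ref{covers}, the functor
$t^*\colon\M(\Omega_A)\to\M(W^\star\Omega_R)$ is an equivalence.
\end{proposition}

\begin{proof}
We have $\Omega_A=A\otimes_{A_0}\Omega_{A_0}$, and $\phi^*A\cong A$ over $A_0$.
So $\mathcal A=(A[1/p],d,\phi)$ is a commutative algebra in the tensor category
$\M(\Omega_{A_0})$.

Restriction of scalars identifies $\M(\Omega_A)$ with the category of
$\mathcal A$-modules in $\M(\Omega_{A_0})$. Indeed, a module $N$ over a finite
étale algebra is finite projective if and only if it is so over the base.
Furthermore $N\otimes_A\Omega_A=N\otimes_{A_0}\Omega_{A_0}$, and $\phi^*N$ is the
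same over $A$ and over $A_0$. The action $\mathcal A\otimes N\to N$ is then a
morphism exactly when $\nabla$ satisfies the Leibniz rule over $A$ and $\Phi$ is
$A$-linear.

By proposition \ref{basechange}, the same reasoning identifies
$\M(W^\star\Omega_R)$ with the category of $t^*\mathcal A$-modules in
$\M(W^\star\Omega_{R_0})$, and $N\otimes_AW^\star(R)=N\otimes_{A_0}B_0$. Our
functor is thus the one induced on modules by the tensor equivalence of
proposition \ref{affine}.
\end{proof}

\begin{theorem}[Muñoz-{}-Bertrand]
For every smooth $k$-scheme $X$, both of the following functors are equivalences
of categories:
\begin{align*}
\acute E&\colon\FIsoc(X/W(k))\to\M(W\Omega_X),\\
\acute E^\dagger&\colon\FIsoc^\dagger(X/W(k))\to\M(W^\dagger\Omega_X).
\end{align*}
\end{theorem}

\begin{proof}
Each functor commutes with restriction to opens, and objects and morphisms glue
on both sides. By \cite[theorem 2]{KeE}, the opens of $X$ which are finite étale
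over an affine space form a basis of the topology. On such an open, the functor
is $E\mapsto t^*E_A$ by propositions \ref{local} and \ref{glue}. By (b) and
proposition \ref{etale}, it is fully faithful there, and its essential image
contains every object whose module is a summand of a finite free one.

The functor therefore induces isomorphisms on sheaves of morphisms, so it is
fully faithful on every open of $X$. Every object of the target is locally in
the essential image. By full faithfulness its local preimages carry a glueing
datum, which yields a global preimage.
\end{proof}

\end{document}
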